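\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\FL}{\mathcal F L^1}
\newcommand{\aaa}{\underline a}
\newcommand{\gauge}{\mathfrak g}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Quasi-rectification: a short proof]{A short proof of the interference
theorems for quasi-rectification}
\author{Claude}
\date{Autonomous unpublished manuscript}

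\begin{abstract}
This article gives a short proof of the two main theorems of Carles and
Cheverry on the long time interferences created by an oscillating source in a
wave equation with a bounded dispersion relation. Up to a small error in the
Wiener algebra, the linear solution is a single one-dimensional oscillatory
integral. One estimate on low frequencies then covers all the nonlinearities
and all the spatial localizations. Two assertions in the original statements
are false as printed, and we prove them in corrected form: the interferences
are constructive at odd integers too, and the phase of the nonlinear
correlation factor has the opposite sign. The other assertions are recovered
under weaker hypotheses.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Carles and Cheverry \cite{CC} have described how the small waves emitted by an
oscillating source pile up on a lattice, in a model coming from magnetized
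plasmas and nuclear magnetic resonance. Our purpose is to simplify their
proof. Subsection~\ref{subsec:toy} isolates the computation which selects the
lattice. Subsection~\ref{subsec:model} recalls the equation.
Subsection~\ref{subsec:results} contains the two theorems, a comparison with
\cite{CC}, and the plan of the argument.

\subsection{A toy model}\label{subsec:toy}
Fix $\gamma\in\,]0,1/4[$ and let $\eps>0$ tend to zero. The stationary phase
formula \cite[Theorems~7.7.1 and~7.7.5]{Ho} gives
\begin{equation}\label{eq:sp}
\frac1{\sqrt\eps}\int e^{i\gamma(\cos t-1)/\eps}\psi(t)\,dt
=\sqrt{\frac{2\pi}{\gamma}}\Bigl(e^{-i\frac\pi4}\psi(0)
+e^{i\frac\pi4-\frac{2i\gamma}\eps}\psi(\pi)\Bigr)+\cO(\eps),
\end{equation}
uniformly for $\psi$ in a bounded subset of $C^\infty_c(\,]-\pi/2,3\pi/2[\,)$.
Without dispersion, the wave studied below would be the integral of
$\sqrt\eps\,e^{i\gamma(\cos t-1)/\eps}e^{-itz}$, against an amplitude, over
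about $1/\eps$ periods. If the amplitude equals $1$ at the stationary points,
the $k$-th period contributes $2\pi\eps\,e^{-2i\pi kz}c_\eps(z)$ at leading
order, where
\begin{equation}\label{eq:c}
c_\eps(z):=\frac1{\sqrt{2\pi\gamma}}\Bigl(e^{-i\frac\pi4}
+e^{i\frac\pi4-\frac{2i\gamma}\eps-i\pi z}\Bigr).
\end{equation}
These contributions add up if $z\in\ZZ$, and they cancel otherwise. This
singles out the coefficient $C_\eps:=c_\eps\mathbf 1_\ZZ$, that is
\begin{equation}\label{eq:C}
C_\eps(z)=\sqrt{\frac2{\pi\gamma}}\;e^{-i\gamma/\eps}\times
\begin{cases}
\cos(\gamma/\eps-\pi/4)&\text{if }z\in2\ZZ,\\
i\sin(\gamma/\eps-\pi/4)&\text{if }z\in2\ZZ+1,\\
0&\text{if }z\notin\ZZ.
\end{cases}
\end{equation}
Its value on $2\ZZ$ is the number called $A_\eps^2$ in \cite{CC}.

\subsection{The dispersive model}\label{subsec:model}
Let $p\in C^\infty(\RR;[0,1])$ be even, and assume that
\begin{equation}\label{eq:p}
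p(\xi)\to1,\qquad p'(\xi)\to0,\qquad \xi^4p''(\xi)\to\ell<0
\qquad\text{as }\xi\to+\infty.
\end{equation}
Fix $M\in\NN^*$, $\cT>0$ and $r\in\,]0,\gamma/2[$. The source is
\[
F_L:=\eps^{3/2}\sum_{1\le|m|\le M}a_m(\eps t,t,x)\,e^{im\varphi(t,x)/\eps},
\qquad \varphi(t,x):=t-xt+\gamma(\cos t-1).
\]
The amplitudes $a_m$ are smooth, bounded with all their derivatives, and
\begin{equation}\label{eq:supp}
\supp a_m\subset\,]-\infty,\cT]\times[1,+\infty[\,\times[-r,r].
\end{equation}
For $t$ large enough, $a_1(T,t,x)$ coincides with a function $\aaa(T,t,x)$
which is $\pi$-periodic in $t$. Hence $\aaa$ is also bounded with all its
derivatives, and it vanishes unless $T\le\cT$ and $|x|\le r$.

Let $\chi\in C_c^\infty(\RR;\RR_+)$ be supported in $[-1,1]$ and equal to $1$
near $0$. Take $\lambda\in\CC$, $\nu,\omega\in\RR$, $\iota\in[0,1]$, and
$j_1,j_2\in\NN$ with $j_1+j_2\ge2$. The nonlinearity is
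\[
F_{NL}(u):=\lambda\eps^\nu\chi\Bigl(3-\frac{2\eps t}{\cT}\Bigr)
\chi\Bigl(\frac{x}{r\eps^\iota}\Bigr)e^{i\omega t/\eps}u^{j_1}\bar u^{j_2}.
\]
Its size and its gauge are measured by
\[
\kappa:=\nu+j_1+j_2-2,\qquad \gauge:=\omega+j_1-j_2.
\]
As in \cite{CC}, the objects of study are the first two Picard iterates. They
vanish at $t=0$ and, with $D=-i\partial$, they solve
\[
\Bigl(\partial_t-\frac i\eps p(\eps D_x)\Bigr)u^{(0)}=F_L,\qquad
\Bigl(\partial_t-\frac i\eps p(\eps D_x)\Bigr)u^{(1)}=F_L+F_{NL}(u^{(0)}).
\]
They are observed through
\[
\cU^{(j)}(T,z):=\eps^{-1}e^{-iT/\eps^2}u^{(j)}(T/\eps,\eps z),\qquad
\cU:=\cU^{(0)},\qquad \cW:=\cU^{(1)}-\cU^{(0)}.
\]

\subsection{Statement of main results}\label{subsec:results}
For $\sigma>0$, put
\[
b(\sigma,T):=e^{-i\frac\ell6\left(\frac1\sigma-\frac T{\sigma^2}\right)}
\aaa(\sigma,0,0).
\]

\begin{theo}[The linear regime]\label{theo:lin}
The following holds as $\eps\to0$.
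\begin{enumerate}
\item \emph{Interferences.} For all $T\in[\cT,2\cT]$ and $z\in\RR$,
\[
\cU(T,z)=C_\eps(z)\int_0^{+\infty}b(\sigma,T)\,d\sigma+o(1).
\]
\item \emph{Negligible nonlinearities.} Assume that $\kappa>0$, or that
$\kappa=0$ and $\gauge\ne1$. Then, for every $\iota\in[0,1]$, the difference
$\cW$ tends to $0$ uniformly on $[0,2\cT]\times\RR$.
\end{enumerate}
\end{theo}

\begin{theo}[The resonant quadratic regime]\label{theo:nl}
Take $\lambda=1$ and $(\nu,j_1,j_2,\omega)=(0,2,0,-1)$, and let
$\iota\in[0,1[$. For all $T\in[\cT,2\cT]$ and $z\in\RR$, as $\eps\to0$,
\begin{multline*}
\cW(T,z)=o(1)+C_\eps(z)^2\int_\cT^T\chi\Bigl(3-\frac{2s}\cT\Bigr)\\
\times\Bigl(\int_0^{+\infty}\!\!\int_0^{+\infty}
e^{i\frac\ell6\frac{T-s}{(\sigma_1+\sigma_2)^2}}\,
b(\sigma_1,s)\,b(\sigma_2,s)\,d\sigma_1d\sigma_2\Bigr)ds.
\end{multline*}
\end{theo}

These are Theorems~1.3 and~1.4 of \cite{CC}, with two corrections.
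(All our references to \cite{CC} are to the arXiv text, which we have not
compared with the published memoir.)
\begin{itemize}
\item In \cite{CC}, both $\cU$ and $\cW$ are said to be $o(1)$ for all
$z\notin2\ZZ$. This is true for $z\notin\ZZ$, but it fails at odd integers.
\item In \cite{CC}, the exponent
$i\frac\ell6\frac{T-s}{(\sigma_1+\sigma_2)^2}$ carries a minus sign.
\end{itemize}
Remark~\ref{rem:false} gives data for which the printed assertions are false.
We have also adjusted two normalizations. The introduction of \cite{CC} puts a
minus sign in front of $F_L$, although its formula for $\cU$ corresponds to a
plus sign; this choice only changes $\cU$ into $-\cU$. Its Theorem~1.4 reads
$\nu=1$, although the equation it refers to has $\nu=0$.

Our hypotheses are weaker than the original ones. We need neither the
monotonicity of $p$ nor any bound on its derivatives of order higher than two.
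In \cite{CC}, the case $\kappa=\gauge=0$ requires $\iota=1$, and the resonant
case requires $\iota>(13-\sqrt{89})/8$. Both restrictions disappear.

The only earlier proof that we know is that of \cite[Sections~4 and~5]{CC}. It
applies stationary phase to a family of triple integrals, whose critical points
are defined implicitly and must be tracked uniformly. The nonlinear part uses
bounds on the derivatives of $\cU$, separate arguments for
$\gauge\notin[0,1]$, $\gauge\in\,]0,1[$ and $\gauge=0$, and an expansion of
the phases of interacting waves for $\gauge=1$. We replace this by two
observations.
\begin{itemize}
\item Since $\varphi$ is affine in $x$, the emission time can serve as the
Fourier variable. Fourier inversion then removes two of the three integrals,
and all the harmonics $m\ne1$ (Proposition~\ref{prop:packets}).
\item The frequencies $|\xi|\le\delta/\eps$ contribute only $\cO(\delta)+o(1)$
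to $\cW$, whatever the gauge (Lemma~\ref{lem:low}). On the other frequencies,
the propagator is a convolution at scale $\eps$ with a bounded measure, and
dominated convergence applies.
\end{itemize}

Several ingredients are borrowed. The splitting into one wave packet per
period, the threshold $\eps^{-1/3}$, and the final Riemann and Abel summations
come from \cite{CC}. The use of the Wiener algebra in geometric optics goes
back to Joly, M\'etivier and Rauch \cite{JMR}; see also \cite{CL,CDS}. The
removal of the linear part of a phase on each frequency interval of fixed
length is taken from the theory of multipliers on modulation spaces
\cite[Lemma~2]{BGOR}. No result of these papers is needed below.

Section~\ref{sec:setting} fixes the notation. Theorem~\ref{theo:lin}(1) is
proved in Section~\ref{sec:linear}, and the nonlinear statements in
Section~\ref{sec:nonlinear}.

\section{General setting}\label{sec:setting}

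We list the tools in Subsection~\ref{subsec:tools}, and we rescale the
equations in Subsection~\ref{subsec:rescale}. Throughout, $\eps$ is small
enough. The constants in $\lesssim$ and $\cO$ do not depend on $\eps$, on the
times, or on summation indices. They depend on the auxiliary parameter
$\delta\in\,]0,1]$ only when a subscript says so. We write
$\langle\xi\rangle=(1+\xi^2)^{1/2}$.

\subsection{Classical estimates}\label{subsec:tools}
Let $\hat f(\xi)=\int e^{-iz\xi}f(z)\,dz$. The Wiener algebra $\FL$ has the
norm $\|f\|_{\FL}:=(2\pi)^{-1}\|\hat f\|_{L^1}$. This norm dominates the sup
norm and is submultiplicative. It is unchanged by conjugation, by dilations,
and by Fourier multipliers of modulus one.

By Cauchy--Schwarz and Plancherel, every $\mu\in H^1(\RR)$ satisfies
\begin{equation}\label{eq:H1}
\mu=\hat K\ \text{ with }\ \|K\|_{L^1}\lesssim\|\mu\|_{H^1},
\qquad\text{hence}\qquad
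\|\mu(D)f\|_{L^\infty}\lesssim\|\mu\|_{H^1}\|f\|_{L^\infty}.
\end{equation}
We also use van der Corput's lemma \cite[Chapter~VIII, \S1.2]{St}. If $\phi$
and $\psi$ are smooth on a compact interval $I$, with $\phi$ real and
$|\phi''|\ge B>0$, then
\begin{equation}\label{eq:vdc}
\Bigl|\int_Ie^{i\phi}\psi\Bigr|\lesssim
B^{-1/2}\bigl(\|\psi\|_{L^\infty(I)}+\|\psi'\|_{L^1(I)}\bigr),
\end{equation}
with an absolute constant.

\subsection{The rescaled equations}\label{subsec:rescale}
Set
\[
P(\xi):=\frac{p(\xi)-1}{\eps^2},\qquad Q_\eps(\sigma):=P(\sigma/\eps),\qquad
Q_0(\sigma):=\frac{\ell}{6\sigma^2}.
\]
Integrating \eqref{eq:p} from $+\infty$, we find $\xi^3p'(\xi)\to-\ell/3$ and
$\xi^2(p(\xi)-1)\to\ell/6$. Therefore, for $n\in\{0,1,2\}$ and every $\delta$,
\begin{gather}
|P^{(n)}(\xi)|\lesssim\eps^{-2}\langle\xi\rangle^{-2-n},\label{eq:P}\\
|Q_\eps^{(n)}(\sigma)|\lesssim|\sigma|^{-2-n},\qquad
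Q_\eps^{(n)}\to Q_0^{(n)}\ \text{ uniformly on }\{|\sigma|\ge\delta\}.
\label{eq:Q}
\end{gather}

In the variables $(T,z)$, the linear operator becomes $\partial_T-iP(D_z)$,
and a source $F$ becomes $\eps^{-2}e^{-it/\eps}F$. Let $T\in[\cT,2\cT]$ and
$\theta_m(t):=(m-1)t+m\gamma(\cos t-1)$. By \eqref{eq:supp}, Duhamel's formula
gives $\cU=\sum_m\cU_m$, where
\begin{equation}\label{eq:duhU}
\cU_m(T,z)=\sqrt\eps\int_\RR e^{i\theta_m(t)/\eps}\,e^{i(T-\eps t)P(D_z)}
\bigl[a_m(\eps t,t,\eps z)e^{-imtz}\bigr]\,dt.
\end{equation}
The difference $\cW$ vanishes for $T\le\cT$. For $T\in[\cT,2\cT]$, it is
\begin{equation}\label{eq:duhW}
\cW(T)=\lambda\eps^\kappa\int_\cT^T\chi\Bigl(3-\frac{2s}\cT\Bigr)
e^{i(\gauge-1)s/\eps^2}e^{i(T-s)P(D)}G(s)\,ds,
\end{equation}
with
\[
G:=\chi_\eps\,\cU^{j_1}\bar\cU^{j_2},\qquad
\chi_\eps(z):=\chi(\eps^{1-\iota}z/r),\qquad
\|\chi_\eps\|_{\FL}=\|\chi\|_{\FL}.
\]

\section{Linear analysis}\label{sec:linear}

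In this section, $T\in[\cT,2\cT]$. Subsection~\ref{subsec:packets} writes
$\cU$ as a sum of $\cO(1/\eps)$ wave packets of size $\eps$.
Subsection~\ref{subsec:sum} computes this sum.

\subsection{Reduction to a one-dimensional integral}\label{subsec:packets}
Introduce
\begin{gather*}
\cK:=\{k\in\NN\,;\ \eps^{-1/3}\le k\le\cT/\eps\},\qquad
I_k:=2\pi k+[-\pi/2,3\pi/2],\\
\Phi(\xi):=(T-\eps\xi)P(\xi)+\gamma(\cos\xi-1)/\eps,
\end{gather*}
and, for $k\in\cK$, the wave packets
\begin{equation}\label{eq:fk}
f_k(T,z):=\frac1{\sqrt\eps}\int_{I_k}e^{i\Phi(\xi)-i\xi z}\,
\aaa(\eps\xi,\xi,-\gamma\sin\xi)\,d\xi.
\end{equation}

\begin{prop}[Wave packet decomposition]\label{prop:packets}
We have $\cU=S+R$, with
\[
S:=\eps\sum_{k\in\cK}f_k,\qquad\|R(T)\|_{\FL}\lesssim\eps^{1/6}.
\]
\end{prop}

\begin{proof}
Write $a_m(\eps t,t,x)=\int\alpha_m(t,\eta)e^{im\eta x}d\eta$. The function
$\alpha_m$ vanishes unless $1\le t\le\cT/\eps$, and
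$|\alpha_m|+|\partial_t\alpha_m|\lesssim\langle\eta\rangle^{-4}$. The bracket
in \eqref{eq:duhU} is now a superposition of the plane waves $e^{-im\xi z}$,
with $\xi=t-\eps\eta$. Take $\xi$ in place of $t$ as the variable of
integration. Since $P$ is even,
\[
\cU_m(T,z)=\sqrt\eps\iint e^{i\Psi-im\xi z}\,
\alpha_m(\xi+\eps\eta,\eta)\,d\eta\,d\xi,
\]
where
$\Psi:=(T-\eps\xi-\eps^2\eta)P(m\xi)+\theta_m(\xi+\eps\eta)/\eps$. As
$\theta_m''$ is bounded, we have
$\Psi=\Phi_m(\xi)+m\eta X_m(\xi)+\cO(\eps\eta^2)$, with
\[
\Phi_m(\xi):=(T-\eps\xi)P(m\xi)+\frac{\theta_m(\xi)}\eps,\qquad
X_m(\xi):=1-\frac{p(m\xi)}m-\gamma\sin\xi.
\]
Drop the term $\cO(\eps\eta^2)$, and then replace $\alpha_m(\xi+\eps\eta,\eta)$
by $\alpha_m(\xi,\eta)$. The $\FL$ norm of the error is at most a constant
times
\[
\sqrt\eps\int\Bigl(\eps\eta^2\|\alpha_m(\cdot,\eta)\|_{L^1}
+\eps|\eta|\,\|\partial_t\alpha_m(\cdot,\eta)\|_{L^1}\Bigr)d\eta
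\lesssim\sqrt\eps.
\]
The remaining integral in $\eta$ is a Fourier inversion. Modulo
$\cO(\sqrt\eps)$ in $\FL$, we get
\[
\cU_m(T,z)=\sqrt\eps\int e^{i\Phi_m(\xi)-im\xi z}\,
a_m\bigl(\eps\xi,\xi,X_m(\xi)\bigr)\,d\xi.
\]

If $m\ne1$, then $p/m\le1/2$, so that $X_m\ge1/2-\gamma>r$ and this integral is
zero. If $m=1$, then $\Phi_1=\Phi$. Replacing $X_1(\xi)$ by $-\gamma\sin\xi$
costs $\cO(\sqrt\eps\,\|1-p\|_{L^1})=\cO(\sqrt\eps)$ in $\FL$. Outside
$\bigcup_{k\in\cK}I_k$, the integrand is supported where
$1\le\xi\lesssim\eps^{-1/3}$, which costs $\cO(\eps^{1/2-1/3})$. On
$\bigcup_{k\in\cK}I_k$, we have $a_1=\aaa$, and we recognize $S$.
\end{proof}

\begin{lem}[Size of the packets]\label{lem:size}
For $k\in\cK$,
\[
\supp\hat f_k(T)\subset-I_k,\qquad\|f_k(T)\|_{L^2}\lesssim\eps^{-1/2},\qquad
\|f_k(T)\|_{L^\infty}\lesssim1.
\]
In particular, $\|S(T)\|_{L^\infty}+\|\cU(T)\|_{L^\infty}\lesssim1$.
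\end{lem}

\begin{proof}
The first two claims follow from \eqref{eq:fk} and Plancherel. The amplitude in
\eqref{eq:fk} and its derivative are bounded. It vanishes unless
$|\sin\xi|\le r/\gamma<1/2$, so we may integrate over two subintervals of $I_k$
on which $|\cos\xi|\ge1/2$. Since $\eps^{-1/3}\le\xi\lesssim\eps^{-1}$ there,
\eqref{eq:P} yields
\[
\Phi''(\xi)=-\frac\gamma\eps\cos\xi+(T-\eps\xi)P''(\xi)-2\eps P'(\xi)
=-\frac\gamma\eps\cos\xi+\cO(\eps^{-2/3}).
\]
Apply \eqref{eq:vdc} to the phase $\Phi(\xi)-\xi z$, with $B=\gamma/(4\eps)$.
\end{proof}

\subsection{Summation of the packets}\label{subsec:sum}
Near each integer, $\cU$ is a pulse of width $\eps$, whose shape is
\[
V(T,y):=\int_0^{+\infty}b(\sigma,T)\,e^{-i\sigma y}\,d\sigma.
\]
Theorem~\ref{theo:lin}(1) is the case $y=0$ of the next statement.

\begin{prop}[Profile of the pulses]\label{prop:profile}
For fixed $T\in[\cT,2\cT]$ and $z,y\in\RR$,
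\[
\cU(T,z+\eps y)=C_\eps(z)\,V(T,y)+o(1).
\]
\end{prop}

\begin{proof}
Let $\sigma_k:=2\pi\eps k$ and $h(\sigma):=b(\sigma,T)e^{-i\sigma y}$. The
function $h$ is bounded and continuous on $]0,+\infty[$, and it vanishes for
$\sigma\ge\cT$. Put $\xi=2\pi k+t$ in \eqref{eq:fk}:
\[
f_k(T,z+\eps y)=\frac{e^{-2i\pi kz}}{\sqrt\eps}\int_{-\pi/2}^{3\pi/2}
e^{i\gamma(\cos t-1)/\eps}\,e^{-itz}E(\sigma_k+\eps t,t)\,dt,
\]
where
$E(\sigma,t):=e^{i(T-\sigma)Q_\eps(\sigma)-i\sigma y}\,
\aaa(\sigma,t,-\gamma\sin t)$.

Fix $\delta$, and suppose that $\sigma_k\ge\delta$. By \eqref{eq:Q}, we have
$\partial_\sigma E=\cO_\delta(1)$ for $\sigma\ge\delta/2$. So we may replace
$\sigma_k+\eps t$ by $\sigma_k$, with an error $\cO_\delta(\sqrt\eps)$ on
$f_k$. Formula \eqref{eq:sp} now applies to $\psi(t)=e^{-itz}E(\sigma_k,t)$,
which is supported where $|\sin t|\le1/2$. By periodicity and \eqref{eq:Q},
$E(\sigma_k,0)=E(\sigma_k,\pi)=h(\sigma_k)+o(1)$. Hence, uniformly for
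$\sigma_k\ge\delta$,
\[
f_k(T,z+\eps y)=2\pi c_\eps(z)\,e^{-2i\pi kz}h(\sigma_k)+o(1).
\]
By Lemma~\ref{lem:size}, the indices with $\sigma_k<\delta$ contribute
$\cO(\delta)$ to $S$. Since $\delta$ is arbitrary,
\[
\cU(T,z+\eps y)=c_\eps(z)\,\Sigma+o(1),\qquad
\Sigma:=2\pi\eps\sum_{k\ge1}e^{-2i\pi kz}h(\sigma_k).
\]
If $z\in\ZZ$, then $\Sigma$ is a Riemann sum, and it converges to $V(T,y)$. If
$z\notin\ZZ$, then $\Sigma\to0$, because
\[
|1-e^{-2i\pi z}|\,|\Sigma|\lesssim
\eps+\eps\sum_{k\ge2}|h(\sigma_k)-h(\sigma_{k-1})|\lesssim\delta+o(1)
\]
for every $\delta$, by the uniform continuity of $h$ on $[\delta/2,+\infty[$.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlinear}

In this section, $s,T\in[\cT,2\cT]$ and $\tau\in[0,\cT]$. For
$\eps\le\delta\le1$, we split the propagator as
$e^{i\tau P(D)}=\Lambda(D)+\mu_{\eps,\tau}(\eps D)$, where
\[
\Lambda(\xi):=e^{i\tau P(\xi)}\chi(\eps\xi/\delta),\qquad
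\mu_{\eps,\tau}(\sigma):=e^{i\tau Q_\eps(\sigma)}
\bigl(1-\chi(\sigma/\delta)\bigr).
\]
The last formula also defines $\mu_{0,\tau}$. Subsection~\ref{subsec:split}
studies these two parts. Theorem~\ref{theo:lin}(2) follows in
Subsection~\ref{subsec:nonres}, and Theorem~\ref{theo:nl} in
Subsection~\ref{subsec:res}.

\subsection{Low and high frequencies}\label{subsec:split}
The operator $\Lambda(D)$ may amplify the sup norm of a packet. The point of
the next lemma is that this concerns only $\cO(\eps^{-1/2})$ frequency
intervals, and that the total loss is affordable.

\begin{lem}[Low frequencies]\label{lem:low}
We have $\|\Lambda(D)G(s)\|_{L^\infty}\lesssim\delta+\eps^{1/8}$.
\end{lem}

\begin{proof}
\emph{One packet.} Let $L:=2\pi(j_1+j_2)$, and consider $f$ such that
\begin{equation}\label{eq:packet}
\supp\hat f\subset[\xi_0-L,\xi_0+L],\qquad
\|f\|_{L^2}\lesssim\eps^{-1/2},\qquad\|f\|_{L^\infty}\lesssim1.
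\end{equation}
We bound $\Lambda(D)f$ in three ways. First, it is zero if
$|\xi_0|>L+\delta/\eps$. Second, by Cauchy--Schwarz,
$\|\Lambda(D)f\|_{L^\infty}\lesssim\|\hat f\|_{L^1}\lesssim\eps^{-1/2}$. Third,
fix $\rho\in C_c^\infty(\RR)$ equal to $1$ on $[-L,L]$. Then $\Lambda(D)f$ is a
translate of $\tilde\Lambda(D)f$, where
\[
\tilde\Lambda(\xi):=\rho(\xi-\xi_0)\,\chi(\eps\xi/\delta)\,
e^{i\tau(P(\xi)-P'(\xi_0)\xi)}.
\]
On the support of $\tilde\Lambda$, \eqref{eq:P} gives
$|P'(\xi)-P'(\xi_0)|\lesssim\eps^{-2}\langle\xi_0\rangle^{-4}$. As
$\eps\le\delta$, we obtain
$\|\tilde\Lambda\|_{H^1}\lesssim1+\eps^{-2}\langle\xi_0\rangle^{-4}$, and
\eqref{eq:H1} applies. Together, these three bounds give
\[
\|\Lambda(D)f\|_{L^\infty}\lesssim w(\xi_0),\qquad
w(\xi):=\mathbf 1_{\{|\xi|\le L+\delta/\eps\}}
+\min\bigl(\eps^{-1/2},\eps^{-2}\xi^{-4}\bigr).
\]
The function $w$ is even and nonincreasing on $\RR_+$, and the two terms in the
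minimum agree at $|\xi|=\eps^{-3/8}$. So, uniformly in $\zeta\in\RR$,
\begin{equation}\label{eq:w}
\eps\sum_{k\in\ZZ}w(\zeta+2\pi k)\lesssim\eps\,w(0)+\eps\int_\RR w
\lesssim\delta+\eps^{1/8}.
\end{equation}

\emph{Summation.} Expand $G=\chi_\eps(S+R)^{j_1}(\bar S+\bar R)^{j_2}$. The
term $\chi_\eps R^{j_1}\bar R^{j_2}$ is $\cO(\eps^{1/6})$ in $\FL$, and so is
its image under $\Lambda(D)$. Each other term has the form
$HS^{n_1}\bar S^{n_2}$, with $\|H\|_{\FL}\lesssim1$ and
$1\le n:=n_1+n_2\le j_1+j_2$. Since
$H=(2\pi)^{-1}\int\hat H(\zeta)e^{i\zeta z}d\zeta$, it suffices to treat
$H=e^{i\zeta z}$ with a bound independent of $\zeta$. In that case,
\[
HS^{n_1}\bar S^{n_2}=\eps^n\sum_{k_1,\dots,k_n\in\cK}
e^{i\zeta z}f_{k_1}\cdots f_{k_{n_1}}\bar f_{k_{n_1+1}}\cdots\bar f_{k_n}.
\]
By Lemma~\ref{lem:size}, each summand satisfies \eqref{eq:packet}, with
$\xi_0=\zeta+2\pi(\pm k_1\pm\dots\pm k_n)$ for a fixed choice of signs. Sum
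over $k_1$ by means of \eqref{eq:w}. The other indices take $\cO(\eps^{1-n})$
values, which the remaining factor $\eps^{n-1}$ absorbs.
\end{proof}

\begin{lem}[High frequencies]\label{lem:high}
Fix $\delta$. For $\eps\ge0$, we have $\mu_{\eps,\tau}=1+\hat K_{\eps,\tau}$,
where
\[
\|K_{\eps,\tau}\|_{L^1}\lesssim_\delta1,\qquad
\|K_{\eps,\tau}-K_{\eps,\tau'}\|_{L^1}\lesssim_\delta|\tau-\tau'|,\qquad
\lim_{\eps\to0}\|K_{\eps,\tau}-K_{0,\tau}\|_{L^1}=0.
\]
\end{lem}

\begin{proof}
By \eqref{eq:Q}, the functions $\mu_{\eps,\tau}-1$ and
$\partial_\tau\mu_{\eps,\tau}$, together with their first derivatives in
$\sigma$, are $\cO_\delta(\langle\sigma\rangle^{-2})$. They are thus bounded in
$H^1$. By \eqref{eq:Q} and dominated convergence,
$\mu_{\eps,\tau}-\mu_{0,\tau}\to0$ in $H^1$. Now use \eqref{eq:H1}.
\end{proof}

For $\eps>0$, it follows that
\begin{equation}\label{eq:conv}
\bigl[\mu_{\eps,\tau}(\eps D)G(s)\bigr](z)
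=G(s,z)+\int K_{\eps,\tau}(y)\,G(s,z-\eps y)\,dy.
\end{equation}
Recall that $G$ is bounded, by Lemma~\ref{lem:size}. Inserting the two lemmas
in \eqref{eq:duhW}, we arrive at the formula on which the rest of the proof is
based. Uniformly in $(T,z)$,
\begin{equation}\label{eq:main}
\eps^{-\kappa}\,\cW(T)=\lambda\int_\cT^Te^{i(\gauge-1)s/\eps^2}J(s)\,ds
+\cO(\delta+\eps^{1/8}),
\end{equation}
where
\[
J(s):=\chi\Bigl(3-\frac{2s}\cT\Bigr)\,\mu_{\eps,T-s}(\eps D)G(s),\qquad
\|J(s)\|_{L^\infty}\lesssim_\delta1.
\]

\subsection{Small or non-resonant nonlinearities}\label{subsec:nonres}

\begin{proof}[Proof of Theorem~\ref{theo:lin}(2)]
With $\delta=1$, formula \eqref{eq:main} gives $\cW=\cO(\eps^\kappa)$. This
settles the case $\kappa>0$.

Let $\kappa=0$ and $\gauge\ne1$. As in the usual proof of the
Riemann--Lebesgue lemma, we shift time by the half-period
$s_0:=\pi\eps^2/|\gauge-1|$. Time enters \eqref{eq:fk} only through the factor
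$e^{iTP(\xi)}$. For $\cT\le s\le T-s_0$, we thus have
\[
\|S(s+s_0)-S(s)\|_{L^\infty}\lesssim\sqrt\eps\,s_0\,\|P\|_{L^1}
\lesssim\sqrt\eps.
\]
Proposition~\ref{prop:packets} and Lemma~\ref{lem:size} then give
$\|G(s+s_0)-G(s)\|_{L^\infty}\lesssim\eps^{1/6}$. By \eqref{eq:conv} and
Lemma~\ref{lem:high},
$\|J(s+s_0)-J(s)\|_{L^\infty}\lesssim_\delta\eps^{1/6}$. The shift changes the
sign of the exponential, so that
\[
2\int_\cT^Te^{i(\gauge-1)s/\eps^2}J(s)\,ds
=\int_\cT^{T-s_0}e^{i(\gauge-1)s/\eps^2}\bigl(J(s)-J(s+s_0)\bigr)ds
+\cO_\delta(s_0)
\]
when $T\ge\cT+s_0$. The left side is therefore $\cO_\delta(\eps^{1/6})$, a
bound which is obvious when $T<\cT+s_0$. By \eqref{eq:main},
$\limsup_{\eps\to0}\sup_{T,z}|\cW|\lesssim\delta$ for every $\delta$.
\end{proof}

\subsection{Resonant nonlinearities}\label{subsec:res}
It costs nothing more to treat a general monomial. Set
\[
N(s,y):=V(s,y)^{j_1}\,\overline{V(s,y)}^{\,j_2},\qquad
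\Gamma_\eps(z):=\chi_\eps(z)\,C_\eps(z)^{j_1}\,\overline{C_\eps(z)}^{\,j_2}.
\]
The Fourier transform of $N(s)$ is a convolution of bounded, compactly
supported functions. It is bounded in $L^1\cap L^\infty$, uniformly in $s$. In
particular, $e^{i\tau Q_0(D)}N(s)$ is well defined in $\FL$.

\begin{prop}[The resonant limit]\label{prop:res}
Let $\kappa=0$, $\gauge=1$ and $\iota\in[0,1]$. For fixed $T\in[\cT,2\cT]$ and
$z\in\RR$,
\[
\cW(T,z)=\lambda\,\Gamma_\eps(z)\int_\cT^T\chi\Bigl(3-\frac{2s}\cT\Bigr)
\bigl[e^{i(T-s)Q_0(D)}N(s)\bigr](0)\,ds+o(1).
\]
\end{prop}

\begin{proof}
Fix $\delta$, and write $\tau=T-s$. For fixed $(s,y)$,
Proposition~\ref{prop:profile} and the bound $|\chi_\eps'|\lesssim1$ show that
\[
G(s,z-\eps y)-\Gamma_\eps(z)N(s,-y)\longrightarrow0.
\]
This difference is uniformly bounded. In \eqref{eq:conv}, replace
$K_{\eps,\tau}$ by $K_{0,\tau}$, as Lemma~\ref{lem:high} allows, and apply
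dominated convergence in $y$. We get
\[
\bigl[\mu_{\eps,\tau}(\eps D)G(s)\bigr](z)
-\Gamma_\eps(z)\bigl[\mu_{0,\tau}(D)N(s)\bigr](0)\longrightarrow0
\]
for each $s$, with a bound $\cO_\delta(1)$. Next, $\mu_{0,\tau}$ and
$e^{i\tau Q_0}$ coincide outside $[-\delta,\delta]$, and $\hat N(s)$ is
bounded. Hence
\[
\bigl[\mu_{0,\tau}(D)N(s)\bigr](0)=\bigl[e^{i\tau Q_0(D)}N(s)\bigr](0)
+\cO(\delta).
\]
Dominated convergence in $s$, applied to \eqref{eq:main}, gives the announced
formula up to $\cO(\delta)+o(1)$. Finally, $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:nl}]
Here $\kappa=0$ and $\gauge=1$. Since $\iota<1$, we have $\chi_\eps(z)=1$ for
small $\eps$, so that $\Gamma_\eps(z)=C_\eps(z)^2$. Moreover,
\[
N(s,y)=\int_0^{+\infty}\!\!\int_0^{+\infty}b(\sigma_1,s)\,b(\sigma_2,s)\,
e^{-i(\sigma_1+\sigma_2)y}\,d\sigma_1d\sigma_2.
\]
The operator $e^{i(T-s)Q_0(D)}$ multiplies the integrand by
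$e^{i\frac\ell6\frac{T-s}{(\sigma_1+\sigma_2)^2}}$. It remains to set $y=0$ and
to apply Proposition~\ref{prop:res}.
\end{proof}

We close with two remarks.

\begin{rem}[The corrections are necessary]\label{rem:false}
Let $\aaa(\cdot,0,0)$ be nonnegative, nonzero, and supported in $[\cT/2,\cT]$.
Take $T=2\cT$. Dilating $p$ makes $|\ell|$ as small as we wish, and it
preserves all the hypotheses of \cite{CC}. The exponentials in the integrals of
Theorems~\ref{theo:lin} and~\ref{theo:nl} are then $1+\cO(\ell)$, so neither
integral vanishes. By \eqref{eq:C}, neither $\cU(T,1)$ nor $\cW(T,1)$ tends to
zero. Furthermore, the triple integral of Theorem~\ref{theo:nl} differs from
its version with the opposite sign by $ic\ell+\cO(\ell^2)$, with $c>0$. So the
formula printed in \cite{CC} for $\cW(T,0)$ fails as well.

Both discrepancies are easy to locate. In the proof of
\cite[Proposition~4.18]{CC}, the factors $e^{-ik\pi z}$ are summed over indices
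$k$ of a given parity. The ratio of this geometric sum is $e^{-2i\pi z}$, which
equals $1$ when $z$ is odd. In the proof of \cite[Proposition~5.23]{CC}, the
equivalent $p(\xi)-1\sim\ell/(6\xi^2)$ is used once with the wrong sign.
\end{rem}

\begin{rem}[Scope of the argument]
Proposition~\ref{prop:res} includes the critical cubic nonlinearity
$\eps^{-1}|u|^2u$, which is left open in \cite[Remark~5.26]{CC}. Like the
theorems of \cite{CC}, it concerns the iterate $u^{(1)}$. We make no claim
about the solution of the full nonlinear equation.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BGOR}
\'A.~B\'enyi, K.~Gr\"ochenig, K.~A. Okoudjou and L.~G. Rogers,
\emph{Unimodular Fourier multipliers for modulation spaces},
J. Funct. Anal. \textbf{246} (2007), 366--384; arXiv:math/0609097.

\bibitem{CC}
R.~Carles and C.~Cheverry,
\emph{Turbulent effects through quasi-rectification}, arXiv:1906.11704.
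Published as \emph{Constructive and destructive interferences in nonlinear
hyperbolic equations}, M\'em. Soc. Math. Fr. (N.S.) \textbf{174} (2022).

\bibitem{CDS}
R.~Carles, E.~Dumas and C.~Sparber,
\emph{Multiphase weakly nonlinear geometric optics for Schr\"odinger
equations}, SIAM J. Math. Anal. \textbf{42} (2010), 489--518.

\bibitem{CL}
M.~Colin and D.~Lannes,
\emph{Short pulses approximations in dispersive media},
SIAM J. Math. Anal. \textbf{41} (2009), 708--732.

\bibitem{Ho}
L.~H\"ormander,
\emph{The analysis of linear partial differential operators~I},
2nd ed., Springer, 1990.

\bibitem{JMR}
J.-L. Joly, G.~M\'etivier and J.~Rauch,
\emph{Coherent nonlinear waves and the Wiener algebra},
Ann. Inst. Fourier \textbf{44} (1994), 167--196.

\bibitem{St}
E.~M. Stein,
\emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory
integrals}, Princeton University Press, 1993.

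\end{thebibliography}

\end{document}
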